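\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Hn}[2]{\|#1\|_{H^{#2}}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Global attractor of SQG with a rough force]{The global attractor of the critical surface quasi-geostrophic equation with a force in $L^p$, $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the critical surface quasi-geostrophic equation has a compact global attractor in $L^2(\T^2)$ for every force in $L^p(\T^2)$ with $p>1$. This was known for $p>2$. For $p=1$, steady states need not be square integrable. The attractor has finite box-counting dimension when $p\ge2$, and infinite Hausdorff dimension for a generic force when $1<p<2$. The existence proof yields a compact absorbing set, and uses neither an $L^\infty$ bound nor the energy equality.
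\end{abstract}

\maketitle

\section{Introduction}

We study the forced critical surface quasi-geostrophic (SQG) equation
\begin{equation}\label{QG}
\partial_t\theta+u\cdot\nabla\theta+\nu\La\theta=f,\qquad u=R^\perp\theta,
\end{equation}
on a square torus. Here $\La=\sqrt{-\Delta}$, $R=\nabla\La^{-1}$ and $R^\perp=(-R_2,R_1)$. The force $f$ does not depend on time, and both $f$ and the temperature $\theta$ have zero mean. By scaling we take $\nu=1$ and $\T^2=\R^2/(2\pi\mathbb Z)^2$. The model comes from geophysical fluid dynamics \cite{CMT}. Weak solutions were constructed by Resnick \cite{Re} and Marchand \cite{M1}, and global regularity without a force was proved in \cite{KNV,CaV}; see also \cite{CV}.

For $f\in L^\infty\cap H^1$, Constantin, Tarfulea and Vicol \cite{CTV} found a finite dimensional attractor in $H^1$, and Constantin, Coti Zelati and Vicol \cite{CCZV} proved that it attracts bounded sets uniformly. Cheskidov and Dai \cite{CD} showed that viscosity solutions have a compact global attractor in $L^2$ if $f\in L^p$ with $p>2$. They use this condition to bound $\theta$ in $L^\infty$, and the bound gives the energy equality. Coti Zelati and Kalita \cite{CZK} proved that this attractor is bounded in $H^{1/2}$, and even in $H^1$, when $f\in L^\infty\cap H^{1/2}$. In \cite[Remark 1.4]{CZK} they raised, with some doubt, the question whether $f\in L^2$ is enough for the $H^{1/2}$ bound. Recently Yuzbasioglu \cite[Remark 2.2]{Y} observed that for square integrable forces the energy equality follows from $\theta\in L^\infty_tL^2\cap L^2_tH^{1/2}$ by a DiPerna--Lions argument. The energy estimate places $\theta$ in this class when $f\in H^{-1/2}$, which covers $p\ge4/3$. For smaller $p$ that estimate is not available.

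In this paper we treat all $p>1$. Let $g^*$ denote the decreasing rearrangement of $|g|$, and let $X$ be the space of $g\in L^1(\T^2)$ with
\[
\|g\|_X^2=\int_0^{|\T^2|}\Big(\int_0^s g^*\Big)^2\,\frac{ds}{s}<\infty .
\]
Then $L^p\subset X$ for every $p>1$. Let $\F=X+H^{-1/2}$, with the usual norm of a sum, both summands having zero mean. Viscosity solutions are defined in Section \ref{sec:L2}, and they include those of \cite{CD}.

\begin{Theorem}\label{thm:main}
Let $f\in L^p(\T^2)$ with $p>1$, or more generally $f\in\F$. Then \eqref{QG} has a viscosity solution for every initial value in $L^2$. All viscosity solutions belong to $C((0,\infty);L^2)$, and they have an absorbing set that is compact in $L^2$. The set
\[
\A=\{\theta(0):\ \theta \text{ is a complete viscosity solution, bounded in } L^2\}
\]
is the compact global attractor in $L^2$, and $\sup_{\theta_0\in\A}\|\theta_0\|_2\lesssim\|f\|_\F$.

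Moreover, let $B\subset L^2$ be bounded in $H^{-1/2}$, and let $\eta,T>0$. There is $t_0$ with the following property. For each $t^*>t_0$ and each viscosity solution with $\theta(0)\in B$, some complete trajectory $v$ on $\A$ satisfies
\[
\|\theta(t)-v(t)\|_2<\eta,\qquad t\in[t^*,t^*+T].
\]
\end{Theorem}

The dimension of $\A$ changes at the scaling critical exponent $p=2$.

\begin{Theorem}\label{thm:dim}
{\rm(i)} Let $f\in L^2$. Then $\A$ is bounded in $H^{1/2}$, exactly one viscosity solution starts at each point of $\A$, and $\A$ has finite box-counting dimension in $L^2$.

{\rm(ii)} Let $1<p<2$. Then $\A$ has infinite Hausdorff dimension in $L^2$ for a residual set of zero mean forces $f\in L^p$.
\end{Theorem}

Part (i) answers the question from \cite{CZK}. The next result shows that the $L^2$ bound of Theorem \ref{thm:main} is lost at $p=1$, and in fact as soon as the condition defining $X$ fails.

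\begin{Theorem}\label{thm:end}
Let $g\in L^1\setminus X$ be nonnegative, radially nonincreasing, and supported in $\{|x|\le1/2\}$. There is $b\in L^{3/2}$ such that $f=g+b$ has zero mean and \eqref{QG} has a stationary weak solution in $L^{3/2}\setminus L^2$. Furthermore, $f$ is the weak $L^1$ limit of smooth forces whose attractors are not uniformly bounded in $L^2$.
\end{Theorem}

An example is $g=|x|^{-2}|\log|x||^{-3/2}1_{\{|x|\le1/e\}}$. We do not claim that every solution leaves $L^2$ for such a force. The uniqueness of viscosity solutions with arbitrary $L^2$ data also remains open.

The main point in Theorem \ref{thm:main} is the following. Where $|\theta|$ is not large, the velocity is the sum of an $H^{1/2}$ field and a field whose difference quotients are controlled by the nonlocal dissipation. We exploit this with a convex function of the pair $(\theta(x),\theta(y))$ whose flux vanishes unless both values are bounded. The logarithmic kernel in this argument comes from the compactness method of Bresch and Jabin \cite{BJ}, and the treatment of difference quotients follows Crippa and De Lellis \cite{CDL}. The part of the dissipation that we use also plays a role in \cite{CCV}.

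For Theorem \ref{thm:dim}(i) we prove an integral version, valid for unbounded $\theta$, of the finite difference estimates in \cite{CV,CTV,CCZV}. We combine it with Marchand's $H^{-1/2}$ estimate for differences \cite{M2} and with the method of short trajectories \cite{MP}. Part (ii) builds on the unstable vortex of Castro, Faraco, Mengual and Solera \cite{CFMS}. As in \cite{ABC}, dissipation is treated as a perturbation of the inviscid instability. Bounding the dimension from below by counting unstable directions is classical \cite{BV}, but here the bound has to survive perturbations of the force that are small only in $H^{-1}$.

Section \ref{sec:L2} contains the $L^2$ estimate and Section \ref{sec:comp} the compactness argument. Theorem \ref{thm:main} is proved in Section \ref{sec:att}, Theorem \ref{thm:dim} in Sections \ref{sec:fin} and \ref{sec:inf}, and Theorem \ref{thm:end} in Section \ref{sec:end}.

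\subsection{Notation}
We write $A\lesssim B$ for $A\le CB$, where $C$ is absolute unless stated otherwise. We set $\|\cdot\|_p=\|\cdot\|_{L^p}$, $\Hn{g}{s}=\|\La^sg\|_2$ and $\delta_hg(x)=g(x+h)-g(x)$, and $(\cdot,\cdot)$ is the $L^2$ inner product. Functions on $\T^2$ are extended periodically. The variable $x$ is integrated over $\T^2$, and $h,z$ over $\R^2$. Recall (see \cite{CC,CTV}) that
\begin{equation}\label{kernels}
(\phi,\La\psi)=\frac1{4\pi}\iint\frac{\delta_z\phi\,\delta_z\psi}{|z|^3}\,dz\,dx,\qquad
R^\perp\theta(x)=\mathrm{p.v.}\!\int\mathsf k(z)\theta(x+z)\,dz,
\end{equation}
where $\mathsf k(z)=z^\perp/(2\pi|z|^3)$. For a vector field $b$ and a zero mean function $w$, put
\[
Q(b,w)=(w,b\cdot Rw)=\frac12\sum_j(w,[b_j,R_j]w).
\]
Then
\begin{equation}\label{Q}
|Q(b,w)|\lesssim\|b\|_{BMO}\|w\|_2^2,\qquad |Q(b,w)|\lesssim\Hn b3\Hn w{-1/2}^2 .
\end{equation}
The first bound is the commutator theorem of Coifman, Rochberg and Weiss \cite{CRW}. The second follows in Fourier variables from $\big|k/|k|-l/|l|\big|\le2|k-l|\,|k|^{-1/2}|l|^{-1/2}$.

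\section{$L^2$ estimate}\label{sec:L2}

Consider the regularized equation
\begin{equation}\label{VQG}
\partial_t\theta+u\cdot\nabla\theta+\La\theta-\e\Delta\theta=f,\qquad u=R^\perp\theta,\qquad 0<\e\le1 .
\end{equation}
As for the two dimensional Navier--Stokes equations, for $f\in H^{-1}$ and $\theta(0)\in L^2$ there is a unique global solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$. It depends continuously on $(\theta(0),f)$, and it is smooth if these are smooth.

\begin{Definition}
A distributional solution $\theta\in C_{\rm w}([t_0,\infty);L^2)$ of \eqref{QG} is a \emph{viscosity solution} if there are solutions $\theta_n$ of \eqref{VQG}, with $\e=\e_n\to0$, such that $\theta_n\to\theta$ in $C([t_0,T];H^{-1/2})$ for all $T$. A function on $\R$ is a \emph{complete} viscosity solution if it is a viscosity solution on every half-line $[t_0,\infty)$.
\end{Definition}

In \cite{CD} the convergence is required in $C_{\rm w}([t_0,T];L^2)$, which is stronger. We will see that it is always strong in $L^2$ after the initial time, so both definitions give the same complete solutions.

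Smooth functions are dense in $X$, by truncation and the embedding $L^2\subset X$. Mollifying the data increases none of the norms used below. In a priori estimates for \eqref{VQG} we may therefore assume that the data and the solution are smooth.

Let $u$ be any smooth divergence free field and let $\e\ge0$. Denote by $S(t,s)$ the solution operator of $\partial_t+u\cdot\nabla+\La-\e\Delta$, and put $Ig(t)=\int_0^tS(t,s)g\,ds$.

\begin{Lemma}\label{le:lin}
For $0\le s<t\le1$, with constants independent of $u$ and $\e$,
\begin{gather}
\|S(t,s)g\|_b\lesssim(t-s)^{-2(1/a-1/b)}\|g\|_a,\qquad 1\le a\le b\le\infty,\label{nash}\\
\|Ig(t)\|_2\lesssim\|g\|_X,\qquad \|Ig(t)\|_\infty\le\|g\|_\infty,\qquad \|Ig(t)\|_m\lesssim m\|g\|_2\quad(m\ge2).\label{duh}
\end{gather}
If $g$ has zero mean, then also
\begin{equation}\label{duh2}
\|Ig(t)\|_2^2+\int_0^t\Hn{Ig}{1/2}^2\,ds\le\Hn g{-1/2}^2 .
\end{equation}
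\end{Lemma}

\begin{proof}
By \eqref{kernels}, $(\beta'(g),\La g)\ge0$ for convex $\beta$. Hence $S$ is a contraction on each $L^a$. It preserves constants and the mean. For zero mean $g$, the embedding $H^{1/2}\subset L^4$ gives the Nash inequality $\|g\|_2^3\lesssim\|g\|_1\Hn g{1/2}^2$. With the energy inequality, this proves \eqref{nash} for $(a,b)=(1,2)$. The adjoint equation has the same form, so duality and interpolation give the other cases. The last two bounds in \eqref{duh} follow by integration in $s$, and \eqref{duh2} is the energy inequality.

For the first bound in \eqref{duh}, put $g^{**}(\sigma)=\sigma^{-1}\int_0^\sigma g^*$. Let $|E|=\sigma$ and $\rho=\max\{\sigma,(t-s)^2\}$. Truncating $g$ at the height $g^*(\rho)$, write $g=g_1+g_2$ with $\|g_1\|_1+\rho\|g_2\|_\infty\le\rho g^{**}(\rho)$. Then
\[
\frac1\sigma\int_E|S(t,s)g|\,dx\lesssim\min\{\sigma^{-1},(t-s)^{-2}\}\|g_1\|_1+\|g_2\|_\infty\le g^{**}(\rho).
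\]
Integrating in $s$ and setting $G(\rho)=\rho^{1/2}g^{**}(\rho)$, we find
\[
(Ig(t))^{**}(\sigma)\lesssim G(\sigma)+\int_\sigma^{|\T^2|}G(\rho)\,\frac{d\rho}\rho .
\]
Since $\|G\|_{L^2}=\|g\|_X$, Hardy's inequality completes the proof.
\end{proof}

For $u=0$ and $\e=0$ we have $Ig(1)=\La^{-1}(1-e^{-\La})g$. Thus $\Hn f{-1}\lesssim\|f\|_\F$, and \eqref{VQG} is well posed for $f\in\F$.

\begin{Lemma}\label{le:L2}
Let $f\in\F$ and $0<\delta\le1$. Solutions of \eqref{VQG} satisfy
\begin{align}
\Hn{\theta(t)}{-1/2}^2&\le e^{-t}\Hn{\theta(0)}{-1/2}^2+\Hn f{-1}^2, &&t\ge0,\label{ham}\\
\|\theta(t)\|_2&\le\|\theta(0)\|_2+C\|f\|_\F, &&0\le t\le1,\label{short}\\
\|\theta(t)\|_2&\lesssim\delta^{-1/2}\big(e^{-t/2}\Hn{\theta(0)}{-1/2}+\|f\|_\F\big), &&t\ge\delta.\label{long}
\end{align}
\end{Lemma}

\begin{proof}
The nonlinear term is orthogonal to $\La^{-1}\theta$. Hence
\[
\frac d{dt}\Hn\theta{-1/2}^2+\|\theta\|_2^2\le\Hn f{-1}^2,
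\]
which gives \eqref{ham}. Lemma \ref{le:lin} applied to $\theta(t)=S(t,0)\theta(0)+If(t)$ gives \eqref{short}. The differential inequality also provides $s\in[t-\delta,t]$ with $\|\theta(s)\|_2^2\le\delta^{-1}\Hn{\theta(t-\delta)}{-1/2}^2+\Hn f{-1}^2$. Applying \eqref{short} from the time $s$, we obtain \eqref{long}.
\end{proof}

\section{Compactness in $L^2$}\label{sec:comp}

We first prove compactness in $L^1$. This needs only an integrable force.

\begin{Lemma}\label{le:L1}
Let $M\ge1$, $0<\delta\le1$, and let $\mathcal U\subset L^1$ be bounded and uniformly integrable. Consider all smooth solutions on $[0,\delta]$ of
\[
\partial_t\vt+u\cdot\nabla\vt+\La\vt-\e\Delta\vt=F,\qquad u=R^\perp\vt+v,\qquad \nabla\cdot v=0,
\]
with $\e\ge0$, $F\in\mathcal U$, $\sup_t\|\vt\|_2\le M$ and $\int_0^\delta\Hn v{1/2}^2\,dt\le M^2$. Their values $\vt(\delta)$ form a precompact subset of $L^1$.
\end{Lemma}

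\begin{proof}
Constants in this proof may depend on $M$ and $\mathcal U$.

\emph{Step 1: splitting the velocity.} For convex $\beta\ge0$ we have
\begin{equation}\label{entropy}
\int_0^\delta(\beta'(\vt),\La\vt)\,dt\le\int\beta(\vt(0))\,dx+\int_0^\delta(F,\beta'(\vt))\,dt .
\end{equation}
For $K\ge1$, let $T_K(a)=\max\{-K,\min\{a,K\}\}$ and $G=\vt-T_K(\vt)$. Taking $\beta'=T_K$ and using \eqref{kernels}, we get
\begin{equation}\label{low}
\int_0^\delta\Hn{T_K(\vt)}{1/2}^2\,dt\lesssim K .
\end{equation}
Next take $\beta$ smooth, even and convex, with $\beta=0$ on $[-K/2,K/2]$ and $|\beta'|=1$ outside $[-K,K]$. If $|a|\le K/2$, then $(\beta'(b)-\beta'(a))(b-a)\ge|b-T_K(b)|$ for all $b$. Put
\[
\Omega=\{x:|\vt(x)|\le K/2\},\qquad H(x)=\int\frac{|G(x+z)|}{|z|^3}\,dz .
\]
Since $\beta(a)\le2a^2/K$ and $|\T^2\setminus\Omega|\le4M^2/K^2$, \eqref{kernels} and \eqref{entropy} yield
\begin{equation}\label{high}
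\int_0^\delta\!\!\int_\Omega H\,dx\,dt\lesssim\omega(K):=\frac1K+\sup_{F\in\mathcal U}\ \sup_{|E|\le4M^2/K^2}\int_E|F|\,dx .
\end{equation}
Note that $\omega(K)\to0$ as $K\to\infty$. By distinguishing whether or not $|z-x|\ge2|x-y|$, one checks that
\[
|\mathsf k(z-x)-\mathsf k(z-y)|\lesssim|x-y|\big(|z-x|^{-3}+|z-y|^{-3}\big).
\]
As $G$ vanishes near $\Omega$, it follows that
\begin{equation}\label{lusin}
|R^\perp G(x)-R^\perp G(y)|\lesssim|x-y|\,\big(H(x)+H(y)\big),\qquad x,y\in\Omega .
\end{equation}

\emph{Step 2: a convex function of two values.} Let $1\le k\le K/4$. Set $\beta_k(a)=a^2/k$ for $|a|\le k$ and $\beta_k(a)=2|a|-k$ otherwise, and define
\[
\Psi(a,b)=\max\{|a-b|,\ \beta_k(a)+\beta_k(b)\},\qquad \Phi(a,b)=\Psi(a,b)-\beta_k(a)-\beta_k(b).
\]
The function $\Psi$ is convex and $2$-Lipschitz in each variable. We have $\beta_k(b)\ge|b|-k/4$ for all $b$, and $\beta_k(a)\ge|a|+k$ for $|a|\ge2k$. So $\Phi$ vanishes outside $[-2k,2k]^2$, and
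\begin{equation}\label{Phi}
0\le\Phi(a,b)\le\min\{4k,\ |T_K(a)-T_K(b)|\}\,1_{\{|a|,|b|\le K/2\}} .
\end{equation}
Fix a smooth radial probability density $\phi$ supported in $\{1\le|h|\le2\}$, and let $\rho(h)=N^{-1}\sum_{j=1}^N4^j\phi(2^jh)$. Then
\[
\int\rho\,dh=1,\qquad \rho+|\nabla\rho|\lesssim\frac1{N|h|^3},\qquad \int|h|\,|\nabla\rho|\,dh\lesssim1 .
\]
Put $V=(\vt(x),\vt(x+h))$ and $J(t)=\iint\rho(h)\Psi(V)\,dx\,dh$. Since $\beta_k(a)\le a^2/k$,
\begin{equation}\label{J}
0\le J(t)-\int\rho(h)\|\delta_h\vt(t)\|_1\,dh\le\frac{2M^2}k .
\end{equation}
The pair $V$ satisfies
\[
(\partial_t+u(x)\cdot\nabla_x+\delta_hu\cdot\nabla_h+\La_x-\e\Delta_x)V=(F(x),F(x+h)).
\]
We multiply by $\rho\,\nabla\Psi(V)$ and integrate, first with $\Psi$ mollified. Both dissipative terms have a good sign by convexity, and $\delta_hu$ is divergence free in $h$. Hence
\[
J(\delta)\le J(s)+4(\delta-s)\|F\|_1+\int_s^\delta\Pi\,dt,\qquad \Pi=\iint\nabla\rho\cdot\delta_hu\ \Psi(V)\,dx\,dh .
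\]
The term $\beta_k(\vt(x))$ contributes nothing to $\Pi$, as integration in $h$ shows. The same holds for $\beta_k(\vt(x+h))$ after the substitution $x\mapsto x-h$. Thus we may replace $\Psi$ by $\Phi$ in $\Pi$.

\emph{Step 3: the flux.} Write $u=u'+R^\perp G$, where $u'=R^\perp T_K(\vt)+v$. By \eqref{lusin} and \eqref{Phi},
\[
|\Pi|\lesssim\frac1N\iint\frac{|\delta_hu'|\,|\delta_hT_K(\vt)|}{|h|^3}\,dx\,dh+k\int_\Omega H\,dx .
\]
Therefore \eqref{low} and \eqref{high} give $\int_0^\delta|\Pi|\,dt\lesssim K/N+k\omega(K)$. Since $\|G\|_1\le M^2/K$, we also have
\[
\int\rho\,\|\delta_h\vt(s)\|_1\,dh\lesssim N^{-1/2}\Hn{T_K(\vt(s))}{1/2}+K^{-1}.
\]
Averaging over $s\in[\delta-\tau,\delta]$ and using \eqref{J}, we arrive at
\[
\|\vt(\delta)-\rho*\vt(\delta)\|_1\le J(\delta)\lesssim\tau+\frac1k+k\omega(K)+\frac KN+\Big(\frac K{\tau N}\Big)^{1/2}.
\]
The right side can be made arbitrarily small by choosing $\tau$, $k$, $K$, $N$ in this order. For fixed $N$, the functions $\rho*\vt(\delta)$ are bounded in $C^1$. So the set in question is totally bounded in $L^1$.
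\end{proof}

\begin{Theorem}\label{thm:comp}
Let $f\in\F$ and $r,\delta>0$. There is a compact set $\mathcal K(r,\delta)\subset L^2$, independent of $\e$, such that every solution of \eqref{VQG} with $\Hn{\theta(0)}{-1/2}\le r$ lies in $\mathcal K(r,\delta)$ for all $t\ge\delta$.
\end{Theorem}

\begin{proof}
By \eqref{long} and a shift in time, it suffices to prove the following for $\delta\le1$: the values $\theta(\delta)$ of solutions with $\|\theta(0)\|_2\le M$ form a precompact set.

Given $\eta\in(0,1)$, use density to write $f=F+g$ with $F\in X$ and $\Hn g{-1/2}\le\eta$. With the drift $u=R^\perp\theta$ we have
\[
\theta=\vt+Ig,\qquad \vt(t)=S(t,0)\theta(0)+IF(t).
\]
By Lemma \ref{le:lin}, $\|Ig(\delta)\|_2\le\eta$, and $\vt$ satisfies the hypotheses of Lemma \ref{le:L1} with $v=R^\perp Ig$. Here $\mathcal U$ is the set of mollifications of $F$. So the functions $\vt(\delta)$ are precompact in $L^1$.

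The function $F$ is the sum of a bounded function and a function that is arbitrarily small in $X$. By \eqref{nash} and \eqref{duh}, the functions $\vt(\delta)$ are therefore arbitrarily close in $L^2$ to a bounded subset of $L^\infty$. Hence their squares are uniformly integrable, and they are precompact in $L^2$. As $\eta$ is arbitrary, the values $\theta(\delta)$ are totally bounded in $L^2$.
\end{proof}

\section{Global attractor}\label{sec:att}

The global attractor is the minimal closed subset of $L^2$ that attracts, uniformly in the $L^2$ norm, the viscosity solutions starting in any bounded set. Let $\Ec$ be the set of complete viscosity solutions that are bounded in $L^2$. It is invariant under time shifts.

Since $L^1\subset H^{-2}$, solutions of \eqref{VQG} satisfy
\begin{equation}\label{dt}
\Hn{\partial_t\theta}{-3}\lesssim\|\theta\|_2+\|\theta\|_2^2+\Hn f{-1}.
\end{equation}
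On a compact subset of $L^2$, the $L^2$, $H^{-1/2}$ and $H^{-3}$ metrics are uniformly equivalent. By Theorem \ref{thm:comp} and the Arzel\`a--Ascoli theorem, solutions of \eqref{VQG} with initial values bounded in $H^{-1/2}$ are thus precompact in $C([\delta,T];L^2)$ for all $0<\delta<T$. In particular, the approximations of a viscosity solution converge in this space. It follows that viscosity solutions are continuous in $L^2$ for $t>0$ and satisfy \eqref{long}. They also lie in $\mathcal K(r+1,\delta)$ for $t\ge\delta$ if $\Hn{\theta(0)}{-1/2}\le r$.

\begin{Lemma}\label{le:limit}
Let $t_n\to\infty$. Let $\theta_n$ be viscosity solutions on $[-t_n,\infty)$, or solutions of \eqref{VQG} there with $\e_n\to0$. Assume that $\theta_n(-t_n)$ is bounded in $H^{-1/2}$. Then a subsequence converges to an element of $\Ec$ in $C([-T,T];L^2)$ for every $T$.
\end{Lemma}

\begin{proof}
In the second case, a subsequence converges by the preceding discussion and a diagonal argument. The convergence is strong, so the limit solves \eqref{QG}. It is bounded in $L^2$, and it is a viscosity solution on each half-line by definition.

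In the first case, choose a solution of \eqref{VQG} with $\e\le1/n$ that is within $1/n$ of $\theta_n$ in $C([-t_n,n];H^{-1/2})$. After the time $1-t_n$, both lie in one compact subset of $L^2$. This reduces the first case to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Solve \eqref{VQG} with a fixed $\theta(0)\in L^2$ and $\e_n\to0$. By Lemma \ref{le:L2} and \eqref{dt}, a subsequence converges in $C_{\rm w}([0,T];L^2)$ for every $T$. The convergence is strong for $t>0$, so the limit is a viscosity solution. By \eqref{ham}, the compact set $\mathcal K(\Hn f{-1}+1,1)$ absorbs all sets that are bounded in $H^{-1/2}$.

Lemma \ref{le:limit} shows that $\Ec$ is nonempty. Sending the initial time in \eqref{long} to $-\infty$ gives $\|\theta_0\|_2\lesssim\|f\|_\F$ on $\A$. Lemma \ref{le:limit}, applied to sequences in $\Ec$, then shows that $\A$ is compact.

If the tracking property failed, there would be viscosity solutions $\theta_n$ starting in $B$ and times $t_n\to\infty$ such that $\theta_n(t_n+\cdot)$ stays at distance at least $\eta$ from $\Ec$ in $C([0,T];L^2)$. This contradicts Lemma \ref{le:limit}. In particular, $\A$ attracts bounded sets. Finally, for every $t>0$, each point of $\A$ is the value at time $t$ of a viscosity solution starting in the bounded set $\A$. Hence every closed attracting set contains $\A$.
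\end{proof}

\section{Finite dimension for $p=2$}\label{sec:fin}

For $f\in L^2$, solutions need not be bounded. We show instead that their mean oscillation is uniformly small at small scales.

\begin{Lemma}\label{le:vmo}
There is an absolute constant $q$ with the following property. For $f\in L^2$ and $M,\eta>0$ there is $\ell_0>0$, independent of $\e$, such that every solution of \eqref{VQG} on $[-2,0]$ with $\sup_t\|\theta\|_2\le M$ satisfies
\[
\int_{|h|\le\ell}\|\delta_h\theta(0)\|_q^q\,dh\le\eta\,\ell^4,\qquad 0<\ell\le\ell_0 .
\]
\end{Lemma}

\begin{proof}
\emph{Step 1: elementary inequalities.} For $q\ge11$ put
\[
\varphi(a)=|a|^qe^{q|a|},\qquad E(a)=a\varphi'(a),\qquad P(a,b)=(\varphi'(a)-\varphi'(b))(a-b).
\]
Then $|\varphi'|=q(1+1/|a|)\varphi$. Hence $q\varphi\le\min\{|\varphi'|,E\}$ and $\varphi''\ge(\varphi')^2/(2\varphi)$. For $0<\kappa\le1\le\mu$ we claim that
\begin{gather}
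|\varphi'(a)|\,|a-b|\le5\kappa^{-1}P(a,b)+\kappa\varphi(a),\label{e1}\\
|\varphi'(a)|\,|b|\le\mu E(a)+\mu^{1-q}E(b),\label{e2}\\
\big(\sqrt{\varphi(a)}-\sqrt{\varphi(b)}\big)^2\le P(a,b).\label{e3}
\end{gather}
For \eqref{e1}, let $a>0$ and $\lambda=\varphi(a)/\varphi'(a)\le a/q$. The case $|a-b|\le\kappa\lambda$ is clear. Otherwise, since $(\log\varphi')'\ge1/(4\lambda)$ on $(0,2a]$, we have
\[
|\varphi'(a)-\varphi'(b)|\ge(1-e^{-\kappa/4})\varphi'(a)\ge\kappa\varphi'(a)/5 .
\]
Inequality \eqref{e2} is clear for $|b|\le\mu|a|$. For larger $|b|$ it holds because $\varphi'(s)/s^{q-1}$ increases for $s>0$. Finally, \eqref{e3} follows from the Cauchy--Schwarz inequality and the lower bound on $\varphi''$.

\emph{Step 2: the functional.} Fix $0<\ell\le1$. For $t\in[-1,0]$ let $\xi=\ell-t$, $r=\xi+|h|$, $v=\delta_h\theta$, and
\[
D(x,h)=\int\frac{P(v(x),v(x+z))}{|z|^3}\,dz .
\]
With integrals in $dx\,dh$, define
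\[
Y=\iint\frac{\varphi(v)}{r^5},\quad \mathcal D=\iint\frac D{r^5},\quad \mathcal G=\iint\frac{E(v)}{r^6},\quad \mathcal J=\iint\frac{|\varphi'(v)||\delta_hu|}{r^6}.
\]
We have $(\partial_t+u\cdot\nabla_x+\delta_hu\cdot\nabla_h+\La_x-\e\Delta_x)v=\delta_hf$ and $\partial_tr^{-5}=|\nabla_hr^{-5}|=5r^{-6}$. Therefore
\begin{equation}\label{Y}
Y'+\frac1{4\pi}\mathcal D\le\frac5q(\mathcal G+\mathcal J)+\iint\frac{\varphi'(v)\,\delta_hf}{r^5}.
\end{equation}

\emph{Step 3: the nonlinear term.} The constants in this step are independent of $q$. Let $A\ge4$, $\varrho=Ar$, and
\[
Z(x,h)=\varrho\int_{|z|\ge\varrho/2}\frac{|\delta_z\theta(x)|}{|z|^3}\,dz .
\]
Let $\chi$ be a smooth radial cutoff that equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$. Let $\phi$ be as in Section \ref{sec:comp}. Put $m_1(z)=\varrho^{-2}\phi(z/\varrho)$ and $m_2(z)=(1-\chi(z/\varrho))\mathsf k(z)$. Moving the difference onto the kernel, we get
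\[
\Big|\int m_j(z)v(x+z)\,dz\Big|=\Big|\int(m_j(z-h)-m_j(z))\,\delta_z\theta(x)\,dz\Big|\lesssim\frac{|h|}\varrho Z\le\frac ZA .
\]
The kernel $m_1$ has integral one. The kernel $\mathsf k-m_2$ is odd. Both are bounded by $C|z|^{-2}1_{\{|z|\le2\varrho\}}$. Consequently
\[
|v|+|\delta_hu|\lesssim\int_{|z|\le2\varrho}\frac{|v(x)-v(x+z)|}{|z|^2}\,dz+\frac ZA .
\]
Multiply by $|\varphi'(v)|$ and use \eqref{e1} with $\kappa=|z|/(2\varrho)$. This gives
\begin{equation}\label{pt}
E(v)+|\varphi'(v)||\delta_hu|\lesssim ArD+\varphi(v)+A^{-1}|\varphi'(v)|Z .
\end{equation}
For the last term use \eqref{e2} with $\mu=2(2|z|/\varrho)^{1/2}$. Since $\mu^{1-q}\le2^{1-q}(\varrho/(2|z|))^5$,
\[
\frac{|\varphi'(v)|Z}{r^6}\lesssim\frac{E(v)}{r^6}+2^{-q}A^6\int_{|z|\ge\varrho/2}\frac{E(\delta_z\theta(x))}{|z|^8}\,dz .
\]
In the last integral $|h|\le|z|$ and $\xi\le|z|$. So its integral in $dx\,dh$ is at most $C\mathcal G$. Now \eqref{pt} yields
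\[
\mathcal G+\mathcal J\le CA\mathcal D+C\big(q^{-1}+A^{-1}+2^{-q}A^5\big)\mathcal G .
\]
We fix $A$ large and then $q$ large, so that the last term is absorbed and $\frac5q(\mathcal G+\mathcal J)\le\frac1{8\pi}\mathcal D$. Then \eqref{Y} becomes
\begin{equation}\label{Y2}
Y'+c(\mathcal D+\mathcal G)\le\iint\frac{\varphi'(v)\,\delta_hf}{r^5},
\end{equation}
with an absolute $c>0$. From now on, constants may depend on $q$.

\emph{Step 4: the force.} For small $\sigma>0$, write $f=f_1+f_2$ with $\|f_1\|_2\le\sigma$ and $f_2\in L^\infty$. Constants $C_\sigma$ may depend on $\sigma$, $f$ and $M$. We have $|\varphi'|\lesssim\varphi+\varphi^{1-1/q}$. By \eqref{e3} and $H^{1/2}\subset L^4$, also $\|\varphi(v)\|_2\lesssim\int D\,dx+\|\varphi(v)\|_1$. H\"older's and Young's inequalities give
\[
\|\varphi'(v)\|_2\lesssim\|\varphi(v)\|_2+\|\varphi(v)\|_1^{1/q}\|\varphi(v)\|_2^{1-2/q}
\lesssim\int D\,dx+\Big(1+\frac1r\Big)\|\varphi(v)\|_1+r .
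\]
So $f_1$ contributes at most $C\sigma(\mathcal D+\mathcal G+Y+\xi^{-2})$ to \eqref{Y2}. With $\bar r=\min\{r,1\}$, Young's inequality also gives
\[
2\|f_2\|_\infty|\varphi'(v)|\le\sigma\varphi(v)/\bar r+C_\sigma\big(\varphi(v)+\bar r^{\,q-1}\big).
\]
So $f_2$ contributes at most $\sigma\mathcal G+C_\sigma(Y+1)$. For small $\sigma$ we conclude that
\[
Y'\le C_\sigma(Y+1)+C\sigma(\ell-t)^{-2}.
\]
With $\tau=\min\{1,1/C_\sigma\}$, Gr\"onwall's lemma gives $Y(0)\lesssim Y(-\tau)+1+\sigma/\ell$.

By convexity, $Y(-\tau)\lesssim\tau^{-3}\int\varphi(2\theta(-\tau))\,dx$. Apply Duhamel's formula on $[-\tau-1,-\tau]$ and Lemma \ref{le:lin}. Then $\theta(-\tau)$ is the sum of a function bounded by $C_\sigma$ and a function whose $L^m$ norms are at most $Cm\sigma$. For small $\sigma$, summing the exponential series shows that $\int\varphi(2\theta(-\tau))\,dx\le C_\sigma$. Hence
\[
\ell^{-4}\int_{|h|\le\ell}\|\delta_h\theta(0)\|_q^q\,dh\le32\,\ell\,Y(0)\le C\sigma+C_\sigma\ell .
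\]
It remains to choose $\sigma$ and then $\ell_0$.
\end{proof}

\begin{Lemma}\label{le:form}
Let $f\in L^2$ and $M>0$. There is $K=K(f,M)$ such that, for every solution as in Lemma \ref{le:vmo}, the field $u=R^\perp\theta(0)$ satisfies
\begin{equation}\label{form}
|Q(u,w)|\le\tfrac14\|w\|_2^2+K\Hn w{-1/2}^2
\end{equation}
for all zero mean $w\in L^4$. The same bound holds, with $K=K(f)$, for $u=R^\perp\theta_0$ with $\theta_0\in\A$.
\end{Lemma}

\begin{proof}
By Lemma \ref{le:vmo} and Jensen's inequality, the mean oscillation of $\theta(0)$ over any disc of radius at most $\ell_0/2$ is $O(\eta^{1/q})$. Let $\tilde\theta$ be the mollification of $\theta(0)$ at scale $\ell_0/8$. Then $\|\theta(0)-\tilde\theta\|_{BMO}\lesssim\eta^{1/q}$. Indeed, on discs of radius less than $\ell_0/8$ both functions have small mean oscillation. Larger discs are covered, with bounded overlap, by discs of radius $\ell_0/8$, and on each of these the average of $|\theta(0)-\tilde\theta|$ is $O(\eta^{1/q})$.

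The Riesz transforms are bounded on $BMO$. Choose $\eta$ small, and apply the first bound in \eqref{Q} to $R^\perp(\theta(0)-\tilde\theta)$ and the second to $R^\perp\tilde\theta$. This proves \eqref{form}. By \eqref{long}, each point of $\A$ is an $L^2$ limit of such values $\theta(0)$, with $M=C(1+\|f\|_2)$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}(i)]
Consider a solution of \eqref{VQG} that is bounded by $M$ in $L^2$ for $t\ge-3$. Test the equation with $\La\theta$. Since $(u\cdot\nabla\theta,\La\theta)=Q(u,\La\theta)$, \eqref{form} gives
\begin{equation}\label{H12}
\frac d{dt}\Hn\theta{1/2}^2+\Hn\theta1^2\le2K\Hn\theta{1/2}^2+2\|f\|_2^2,\qquad t\ge-1 .
\end{equation}
The energy inequality gives $\int_{-1}^0\Hn\theta{1/2}^2\,dt\le M^2+\|f\|_2^2$. So $\Hn{\theta(0)}{1/2}$ is bounded uniformly in $\e$. Hence $\A$ is bounded in $H^{1/2}$.

Let $\theta_1\in\Ec$, let $\theta_2$ be a viscosity solution on $[0,\infty)$, and put $w=\theta_1-\theta_2$. Then
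\[
\partial_tw+\nabla\cdot(u_1w+\theta_2R^\perp w)+\La w=0 .
\]
By Lemma \ref{le:lin}, both solutions are locally bounded in $L^4$ for $t>0$. Thus $\partial_tw$ is locally bounded in $H^{-1}$, and we may test with $\La^{-1}w$. Since $R^\perp w\cdot Rw=0$, \eqref{form} yields
\begin{equation}\label{diff}
\frac d{dt}\Hn w{-1/2}^2+\|w\|_2^2\le2K\Hn w{-1/2}^2 .
\end{equation}
As $w\in C([0,\infty);H^{-1/2})$, this proves uniqueness.

Let $Z_0=L^2(0,1;H^{-1/2})$ and $Z_1=L^2(0,1;L^2)\cap H^1(0,1;H^{-3})$. The embedding $Z_1\subset Z_0$ is compact by the Aubin--Lions lemma. For $\theta_1,\theta_2\in\Ec$ we have $\Hn{\partial_tw}{-3}\le C\|w\|_2$. So \eqref{diff} gives
\begin{equation}\label{smooth}
\Hn{w(1)}{-1/2}+\|w(\cdot+1)\|_{Z_1}\le C\|w\|_{Z_0},\qquad C=C(f).
\end{equation}
Cover the $Z_1$ ball of radius $C$ by $N_0$ sets of $Z_0$ diameter $1/2$. Suppose that $\Ec$ is covered by $n$ subsets of $Z_0$ diameter at most $d$. The unit time shift maps $\Ec$ onto itself. By \eqref{smooth}, $\Ec$ is therefore covered by $nN_0$ subsets of $Z_0$ diameter at most $d/2$. Iterating, we see that $\Ec|_{[0,1]}$ has box-counting dimension at most $\log_2N_0$ in $Z_0$.

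By \eqref{smooth} and the $H^{1/2}$ bound, the map $\theta\mapsto\theta(1)$ from this set onto $\A\subset L^2$ is H\"older continuous with exponent $1/2$. Hence the box-counting dimension of $\A$ is at most $2\log_2N_0$.
\end{proof}

\section{Infinite dimension for $p<2$}\label{sec:inf}

Put $\N(\theta)=R^\perp\theta\cdot\nabla\theta+\La\theta$. A smooth zero mean function $\bar\theta$ is a steady state for the force $\N(\bar\theta)$. With $\bar u=R^\perp\bar\theta$, the linearized operator is
\[
L_{\bar\theta}w=-\bar u\cdot\nabla w-R^\perp w\cdot\nabla\bar\theta-\La w .
\]
For every real $s$, it maps $H^{s+1/2}$ to $H^{s-1/2}$. The usual commutator estimate for a smooth drift gives
\[
-\Re(L_{\bar\theta}w,w)_{H^s}\ge\Hn w{s+1/2}^2-C\Hn ws^2 .
\]
So $L_{\bar\theta}$ has compact resolvent and generates an analytic semigroup on $H^s$. Its generalized eigenfunctions are smooth, and its spectrum does not depend on $s$. The \emph{index} of $\bar\theta$ is the number of eigenvalues with positive real part, counted with algebraic multiplicity. We call $\bar\theta$ \emph{hyperbolic} if $L_{\bar\theta}$, acting on zero mean functions, has no eigenvalue on the imaginary axis.

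\begin{Lemma}\label{le:robust}
Let $\bar\theta$ be hyperbolic with index $m\ge1$. For all $f\in\F$ sufficiently close to $\N(\bar\theta)$ in $H^{-1}$, the Hausdorff dimension of $\A$ is at least $m$.
\end{Lemma}

\begin{proof}
Constants may depend on $\bar\theta$. Let $L=L_{\bar\theta}$, and let $P$ be the spectral projection onto its real $m$-dimensional unstable space $E$. For $T\ge1$, $\tau\in[0,1]$ and $z\in E$, let $w=w_{\tau,z}$ solve
\begin{equation}\label{w}
\partial_tw=Lw+\e\Delta w-\tau R^\perp w\cdot\nabla w+g,\qquad w(-T)=z,
\end{equation}
where $g=f-\N(\bar\theta)+\e\Delta\bar\theta$. For $\tau=1$, the function $\bar\theta+w$ solves \eqref{VQG}. Since $\e>0$, the solution $w\in C([-T,0];L^2)$ depends continuously on $(\tau,z)$. Put
\[
[w]=\sup_{-T\le t\le0}\Hn{w(t)}{-1/2}+\sup_{-T\le t\le-1}\|w\|_{L^2(t,t+1;L^2)} .
\]
Test \eqref{w} with $\La^{-1}w$. The terms containing $R^\perp w$ vanish. By \eqref{Q} and interpolation,
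\begin{equation}\label{ws}
\frac d{dt}\Hn w{-1/2}^2+\|w\|_2^2\le C\Hn w{-3}^2+C\Hn g{-1}^2 .
\end{equation}
All norms on $E$ are equivalent, so this gives $[w]\le C\sup_t\Hn w{-3}+C\Hn g{-1}$.

Let $\Sigma$ be the sum of the last three terms on the right of the equation in \eqref{w}. Then $\Hn\Sigma{-3}\lesssim\e\|w\|_2+\tau\|w\|_2^2+\Hn g{-1}$, and
\[
w(t)=e^{tL}Pw(0)-\int_t^0e^{(t-s)L}P\Sigma\,ds+\int_{-T}^te^{(t-s)L}(1-P)\Sigma\,ds .
\]
By hyperbolicity, the operators here decay exponentially in $H^{-3}$. Hence
\begin{equation}\label{apriori}
[w]\le C_1\big(\|Pw(0)\|_2+\Hn g{-1}+\e[w]+\tau[w]^2\big),
\end{equation}
with $C_1$ independent of $T$, $\e$ and $\tau$.

Let $\rho=1/(4C_1)$. Suppose that $\Hn{f-\N(\bar\theta)}{-1}\le\rho^2/2$, and let $y\in E$ with $\|y\|_2\le\rho^2/2$. Take $\e\le\rho$ so small that $\e\Hn{\bar\theta}1<\rho^2$. By \eqref{apriori}, there is no solution with $Pw(0)=y$ and $[w]=\rho$. For $\tau=0$, the map $z\mapsto Pw_{0,z}(0)$ is affine. It is injective, by \eqref{apriori} applied to differences. So it takes the value $y$ exactly once, and at that point $[w]<\rho$.

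The set $\{(\tau,z):[w_{\tau,z}]<\rho\}$ is bounded and open in $[0,1]\times E$. By the homotopy invariance of the Brouwer degree, there is $z$ with $Pw_{1,z}(0)=y$ and $[w_{1,z}]<\rho$.

Now let $T\to\infty$ and $\e\to0$. Lemma \ref{le:limit} gives $\theta\in\Ec$ with $P(\theta(0)-\bar\theta)=y$. Thus the image of $\A$ under a Lipschitz map contains a ball in $E$.
\end{proof}

\begin{Lemma}\label{le:hyp}
Let $\bar\theta$ have index at least $m$. There are real numbers $a$ arbitrarily close to $1$ for which $a\bar\theta$ is hyperbolic with index at least $m$.
\end{Lemma}

\begin{proof}
The operator $L_{a\bar\theta}:H^{1/2}\to H^{-1/2}$ is affine in $a$. By continuity of spectral projections, the index is at least $m$ for $a$ near $1$.

Consider $\mathbf L_a=L_{a\bar\theta}\otimes1+1\otimes L_{a\bar\theta}$ on functions of $(x,x')\in\T^4$ that have zero mean in each of $x$ and $x'$. For real $a$ it satisfies a G\aa rding inequality, so it is a Fredholm operator from $H^{1/2}$ to $H^{-1/2}$. The operator $\mathbf L_0=-\La_x-\La_{x'}$ is invertible. By the analytic Fredholm theorem, $\mathbf L_a$ is invertible for all real $a$ outside a discrete set. If $L_{a\bar\theta}\psi=i\omega\psi$ with $\omega$ real, then $\psi(x)\overline{\psi(x')}$ is in the kernel of $\mathbf L_a$. So $a\bar\theta$ is hyperbolic for $a$ outside this discrete set.
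\end{proof}

We will use the linear instability theorem of \cite{CFMS}, on which Theorem 1.2 of that paper is based. It states that there is a real radial $\Theta\in C_c^\infty(\R^2)$ such that the inviscid operator
\[
\mathcal LW=-U\cdot\nabla W-R^\perp W\cdot\nabla\Theta,\qquad U=R^\perp\Theta,
\]
has an eigenfunction in $L^2(\R^2)$ whose eigenvalue $\lambda_0$ has positive real part. (The velocity in \cite{CFMS} has the opposite sign, which amounts to replacing $\Theta$ by $-\Theta$.)

\begin{Lemma}\label{le:unst}
Let $\theta^\circ$ be smooth with zero mean, and let $m\ge1$. There are smooth zero mean functions $\theta_\ell$ of index at least $m$ such that $\theta_\ell\to\theta^\circ$ in $W^{1,s}$ as $\ell\to0$, for every $s<2$.
\end{Lemma}

\begin{proof}
\emph{Step 1: the plane.} The domain of $\mathcal L$ consists of all $W\in L^2$ with $U\cdot\nabla W\in L^2$. By Friedrichs' lemma, $C_c^\infty$ is a core. As noted in \cite{CFMS}, $\mathcal L$ is skew up to a compact operator:
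\[
\Re(\mathcal LW,W)=(\mathcal CW,W),\qquad \mathcal C=-\tfrac12\textstyle\sum_j[\partial_j\Theta,R_j^\perp].
\]
Here $\mathcal C$ is compact because $\nabla\Theta\in C_c^\infty$, see \cite{U}. For each $\sigma>0$, only finitely many eigenvalues have real part at least $\sigma$. Otherwise, orthonormalizing the eigenfunctions would give an orthonormal sequence $e_n$ with $(\mathcal Ce_n,e_n)\ge\sigma$. So there is a circle $\Gamma\subset\{\Re\lambda>0\}$, centered at $\lambda_0$, that passes through no eigenvalue.

\emph{Step 2: the torus.} Fix distinct points $x_1,\dots,x_m\in\T^2$. With $A=\log(1/\ell)$, put
\[
\theta_\ell=\theta^\circ+A\sum_{i=1}^m\Theta\Big(\frac{x-x_i}\ell\Big)-c_\ell,\qquad L_\ell=\frac\ell AL_{\theta_\ell},
\]
where the constant $c_\ell$ makes the mean zero. Then $\|\theta_\ell-\theta^\circ\|_{W^{1,s}}\le CA\ell^{2/s-1}\to0$. We let $L_\ell$ act on all of $L^2(\T^2)$. Its range consists of zero mean functions, so this does not affect its nonzero eigenvalues.

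Define contractions $J_i:L^2(\R^2)\to L^2(\T^2)$ by $J_i\psi(x)=\ell^{-1}\psi((x-x_i)/\ell)$ for $x\in x_i+[-\pi,\pi)^2$. The periodic and planar Riesz kernels differ by a function that is smooth on $(-2\pi,2\pi)^2$. For fixed $\psi\in C_c^\infty$, we therefore have $R^\perp J_i\psi=J_iR^\perp\psi+O(\ell)$ uniformly, and this function is $O(\ell)$ away from $x_i$. Likewise, $A^{-1}R^\perp\theta_\ell=U((x-x_i)/\ell)+O(1/A)$ near $x_i$. Also $(\ell/A)\|\La J_i\psi\|_2=O(1/A)$. It follows that
\begin{equation}\label{cons}
\|L_\ell J_i\psi-J_i\mathcal L\psi\|_2+\|L_\ell^*J_i\psi-J_i\mathcal L^*\psi\|_2\to0\qquad\text{as }\ell\to0 .
\end{equation}
The transport term is skew and the dissipation has a sign. So the same comparison of kernels gives, for all $w$ in the domain of $L_\ell$,
\begin{equation}\label{numr}
\Re(L_\ell w,w)\le\sum_i(\mathcal CJ_i^*w,J_i^*w)+C\ell\|w\|_2^2 .
\end{equation}

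\emph{Step 3: the resolvent.} We claim that $(\lambda-L_\ell)^{-1}$ exists and is bounded uniformly for $\lambda\in\Gamma$ and small $\ell$. If not, since $L_\ell$ has compact resolvent, there are sequences $\ell\to0$, $\lambda_\ell\to\lambda\in\Gamma$ and $w_\ell$ with $\|w_\ell\|_2=1$ and $(L_\ell-\lambda_\ell)w_\ell\to0$. Along a subsequence, $J_i^*w_\ell\rightharpoonup W_i$ for each $i$. By \eqref{cons}, $\mathcal LW_i=\lambda W_i$ in the sense of distributions, so $W_i=0$. Since $\mathcal C$ is compact, \eqref{numr} now gives $\Re\lambda\le0$. This is a contradiction.

\emph{Step 4: the index.} Let $P_\ell$ be the spectral projection of $L_\ell$ associated with $\Gamma$. Then
\[
P_\ell w-w=\frac1{2\pi i}\oint_\Gamma\frac{(\lambda-L_\ell)^{-1}(L_\ell-\lambda_0)w}{\lambda-\lambda_0}\,d\lambda .
\]
Given $\eta>0$, choose $\psi\in C_c^\infty$ with $\|\psi\|_2=1$ and $\|(\mathcal L-\lambda_0)\psi\|_2\le\eta$. For small $\ell$, the functions $J_1\psi,\dots,J_m\psi$ are orthonormal. By Step 3 and \eqref{cons}, $\|P_\ell J_i\psi-J_i\psi\|_2\le C\eta+o(1)$, with $C$ independent of $\eta$. Taking $\eta$ small, we conclude that $P_\ell$ has rank at least $m$ for all small $\ell$.
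\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}(ii)]
By the Sobolev embedding, $\N:W^{1,s}\to L^p$ is continuous when $s<2$ is close enough to $2$. We first show that the forces $\N(\theta^\circ)$, with $\theta^\circ$ smooth, are dense among the zero mean functions in $L^p$.

Let $f\in L^2$. The Galerkin method gives steady solutions $\theta_\e$ of \eqref{VQG} with $\Hn{\theta_\e}{1/2}\le\|f\|_2$. By \eqref{H12}, they are bounded in $H^1$. A weak limit $\theta\in H^1$ solves $\N(\theta)=f$. Mollifying $\theta$, we approximate $f$ in $L^p$ by forces of the required form. Since $L^2$ is dense in $L^p$, the claim follows.

Fix $m$. By Lemmas \ref{le:unst} and \ref{le:hyp}, the forces $\N(\bar\theta)$ with $\bar\theta$ hyperbolic of index at least $m$ are still dense. Since $L^p\subset H^{-1}$, Lemma \ref{le:robust} shows that $\A$ has Hausdorff dimension at least $m$ for all $f$ in an open dense set. The intersection of these sets over $m$ is residual.
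\end{proof}

\section{The endpoint $p=1$}\label{sec:end}

Following \cite{Re,M1}, we call $\theta\in L^{3/2}\subset H^{-1/2}$ a stationary weak solution of \eqref{QG} if
\begin{equation}\label{stat}
Q(\nabla^\perp\zeta,\theta)+(\theta,\La\zeta)=(f,\zeta)\qquad\text{for all }\zeta\in C^\infty(\T^2).
\end{equation}
By \eqref{Q}, the first term is continuous in $\theta\in H^{-1/2}$. For $\theta\in L^2$ it equals $-(\theta u,\nabla\zeta)$.

\begin{proof}[Proof of Theorem \ref{thm:end}]
Constants may depend on $\|g\|_1$. Let $\bar g$ be the mean of $g$. Let $g_n\to g$ be mollifications with a radially nonincreasing kernel. They are radially nonincreasing, and we may assume they are supported in the unit disc. In particular $g_n\lesssim|x|^{-2}$. Put
\[
\theta_n=\La^{-1}(g_n-\bar g),\qquad \psi_n=\La^{-1}\theta_n,\qquad b_n=\nabla^\perp\psi_n\cdot\nabla\theta_n,
\]
so that $\N(\theta_n)=f_n:=g_n-\bar g+b_n$.

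On $[-\pi,\pi]^2$ write $\theta_n=\theta^{\rm r}+\theta^{\rm s}$ and $\psi_n=\psi^{\rm r}+\psi^{\rm s}$. Here $\theta^{\rm r}$ and $\psi^{\rm r}$ are the planar Riesz and Newtonian potentials of $g_n$. They are radial. The remainders are even and bounded in $C^2$. Hence $|\nabla\psi^{\rm s}|\lesssim|x|$, and Newton's theorem gives $|\nabla\psi_n|\lesssim|x|^{-1}$. Since $\nabla^\perp\psi^{\rm r}\cdot\nabla\theta^{\rm r}=0$,
\[
|b_n|\lesssim|x|\,|\nabla\theta^{\rm r}|+|x|^{-1}.
\]
With the planar Riesz transform, $x_j\nabla\theta^{\rm r}=R(x_jg_n)+[x_j,R]g_n$. We have $|x_jg_n|\lesssim|x|^{-1}1_{\{|x|\le1\}}$, and the commutator has a kernel bounded by $C|x-y|^{-1}$. Therefore $b_n$ is bounded in $L^{3/2}$.

Along a subsequence, $b_n-\bar g\rightharpoonup b$ in $L^{3/2}$, so $f_n\rightharpoonup f=g+b$ in $L^1$. Also $\theta_n\to\theta=\La^{-1}(g-\bar g)$ in $L^{3/2}$. Hence $\theta$ satisfies \eqref{stat}. Finally,
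\[
\theta(x)\ge\frac1{4\pi|x|}\int_{|y|\le|x|}g\,dy-C=\frac1{4\pi|x|}\int_0^{\pi|x|^2}g^*\,ds-C,\qquad |x|\le1 .
\]
Since $g\notin X$, it follows that $\theta\notin L^2$. Consequently $\|\theta_n\|_2\to\infty$.

It remains to see that $\theta_n$ lies on the attractor for $f_n$. Solve \eqref{VQG} with this force and the initial value $\theta_n$. The difference $w$ between the solution and $\theta_n$ satisfies \eqref{ws} with the source term $\e\Delta\theta_n$ and zero initial value. So $w\to0$ in $C([0,T];H^{-1/2})$ as $\e\to0$. Thus $\theta_n$ is a bounded complete viscosity solution.
\end{proof}

\end{document}
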